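\documentclass[twoside,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{On a theorem of A. Wiman for harmonic functions in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be harmonic in $\mathbb R^{n+1}$ and not a polynomial. In the plane, the maxima of $U$ and of $-U$ on the circle of radius $r$ are asymptotically equal outside a set of finite logarithmic measure. In higher dimensions the known estimate loses a power of the logarithm, and the correct form of this theorem is a problem from Hayman's collection. We show that the ratio of the two maxima is bounded outside such a set, and we find the best bound. Up to dimension five it is the ratio of the extreme values of a Bessel function. From dimension six on it is strictly larger, although the Bessel constant remains valid outside a set of zero density.
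\end{abstract}
\maketitle

\section{Introduction}
For a real function $U$, harmonic in $\mathbb R^{n+1}$, let
\[
B(r)=\max_{|z|=r}U(z),\qquad A(r)=-\min_{|z|=r}U(z),\qquad M(r)=\max(A(r),B(r)).
\]
A classical theorem of A.~Wiman (\cite{Wim}, see also \cite{Hay}) says that if $n=1$ and $U$ is not a polynomial, then $A(r)/B(r)\to1$ as $r\to\infty$ outside a set $E$ of finite logarithmic measure, $\int_E dr/r<\infty$. Its proof works with the entire function whose real part is $U$. For $n\ge2$ the Poisson formula leads only to
\begin{equation}\label{e:old}
A(r)\le B(r)(\log B(r))^{n+\varepsilon},\qquad r\notin E.
\end{equation}
This estimate appears in Problem 3.11 of W.~K.~Hayman's collection \cite{HL}, where it is expected not to be sharp and the counterpart of Wiman's theorem is left open. We know of no later improvement of \eqref{e:old}. The same problem also asks about homogeneous harmonic polynomials, for which see D.~H.~Armitage \cite{Arm}. For Laplace eigenfunctions, the two extreme values are compared in \cite{JN}.

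Estimates without a logarithmic loss are known when $B$ is replaced by a regular majorant. In the disc they go back to M.~Cartwright \cite{Car}, and precise constants were found by A.~Borichev \cite{Bor}. A.~Logunov, E.~Malinnikova and P.~Mozolyako \cite{LMM} proved that in the ball of $\mathbb R^{n+1}$ the conditions $U(0)=0$ and $U\le w$ imply $U\ge-Cw$ for regular, rapidly growing radial weights $w$. In Hayman's problem no such weight is given, and the two extreme values have to be compared on the same sphere. Here we adapt the idea of \cite{LMM} to this situation and obtain the sharp answer in every dimension.

For an integer $d\ge1$ let
\[
\Lambda_d(\rho)=\Gamma(d/2)\,(2/\rho)^{d/2-1}J_{d/2-1}(\rho)
\]
be the radial solution of $\Delta\varphi+\varphi=0$ in $\mathbb R^d$ with $\varphi(0)=1$. Thus $\Lambda_1=\cos\rho$, $\Lambda_2=J_0$ and $\Lambda_3=\rho^{-1}\sin\rho$. Let $V_n$ be the real linear span of $\Lambda_n,\Lambda_{n-2},\dots$, the last index being $1$ or $2$, and put
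\[
\kappa_n=-\frac1{\min\Lambda_n},\qquad
K_n=\sup\{\varphi(0):\ \varphi\in V_n,\ \varphi\ge-1\ \text{on}\ [0,\infty)\}.
\]
We shall see in Lemma \ref{l:const} that
\[
K_n=\kappa_n\quad\text{for } n\le4,\qquad \kappa_n<K_n<4^n\quad\text{for } n\ge5.
\]
The first values are $\kappa_1=1$, $\kappa_2\approx2.48$, $\kappa_3\approx4.60$ and $\kappa_4\approx7.56$.

\begin{theorem}\label{t:1}
Let $U$ be harmonic in $\mathbb R^{n+1}$ and not a polynomial. There is a set $E\subset[1,\infty)$ of finite logarithmic measure such that
\begin{equation}\label{e:main}
\frac1{K_n}-o(1)\le\frac{A(r)}{B(r)}\le K_n+o(1),\qquad r\to\infty,\ r\notin E.
\end{equation}
\end{theorem}

For $n=1$ this is Wiman's theorem. For $n\ge5$ the constant can be lowered if we allow a larger exceptional set, or if we exclude functions of very slow growth. A set $E$ has zero density if $|E\cap[1,R]|=o(R)$.

\begin{theorem}\label{t:2}
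Let $U$ be as in Theorem \ref{t:1}. Then \eqref{e:main} holds with $\kappa_n$ in place of $K_n$ for some set $E$ of zero density. If
\begin{equation}\label{e:growth}
\log M(r)\ge(\log r)^{2+\varepsilon}
\end{equation}
for some $\varepsilon>0$ and all large $r$, then this set can be chosen of finite logarithmic measure.
\end{theorem}

The next result shows that both constants are the best possible. So are the size of $E$ in Theorem \ref{t:1} and, for $n\ge5$, the exponent $2$ in \eqref{e:growth}.

\begin{theorem}\label{t:3}
For every $n\ge1$, each of the following properties is satisfied by some function $U$ that is harmonic in $\mathbb R^{n+1}$ and is not a polynomial.
\begin{enumerate}
\item[(i)] $\log M(r)=r$, and $A(r)/B(r)\to\kappa_n$ as $r\to\infty$.
\item[(ii)] $\log M(r)$ is comparable to $(\log r)^2/\log\log r$ for large $r$, and the set $\{r\ge1:A(r)>KB(r)\}$ has infinite logarithmic measure for every $K<K_n$.
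\item[(iii)] $A(r)/B(r)\to\infty$ along a set $E$ with $\int_E\psi(r)\,dr/r=\infty$. Here $\psi$ is any positive continuous function tending to infinity, given in advance.
\end{enumerate}
\end{theorem}

The idea that we take from \cite{LMM} is the following. One looks at $U$ near a point where it is very negative, on the scale $w/|w'|$ at which the majorant doubles, and one averages $U$ about the axis through this point (the averaging was used earlier in \cite{KRS}). On this scale the upper bound and an estimate of the average over a cap give a lower bound at the point. We use the quadratic mean of $U$ as the weight. The regularity that is assumed in \cite{LMM} then has to be proved for most radii, which we do by a growth lemma of Wiman--Valiron type.

The averaged and rescaled function turns out to be close to a bounded function on $\mathbb R^n$ with spectrum on the unit sphere. Such a function need not solve $\Delta\varphi+\varphi=0$; this is L.~Schwartz's counterexample to spectral synthesis \cite{Sch}. It is the reason why two different constants appear.

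The paper is arranged as follows. Section \ref{s:av} treats functions on the sphere that almost satisfy a power of the eigenfunction equation. In Section \ref{s:tech} we show that the restrictions of $U$ to most spheres are of this kind, and we deduce Theorems \ref{t:1} and \ref{t:2}. The examples are constructed in Section \ref{s:ex}.

\section{One-sided estimates on the sphere}\label{s:av}
\subsection{Notation}
Let $S$ be the unit sphere in $\mathbb R^{n+1}$, $\Delta_S$ its Laplace operator, and $\eta\in S$ a fixed point. We write $\|f\|$ for the maximum of $|f|$ on $S$, and $\|f\|_2$ for the $L^2$ norm with respect to the normalized surface measure. The relation $f\lesssim g$ means $f\le Cg$, where $C$ depends only on $n$ and on the parameters $m,\gamma$ when these are present. A spherical harmonic $Y$ of degree $k$ satisfies
\begin{equation}\label{e:sh}
\Delta_SY=-k(k+n-1)Y,\qquad \|Y\|\lesssim(k+1)^n\|Y\|_2.
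\end{equation}

Put $D=\rho\,d/d\rho$ and $p=\lfloor(n-1)/2\rfloor$. We use the inequality $|\Lambda_d|\le1$, which gives $K_n\ge\kappa_n\ge1$, and three standard properties of Bessel functions:
\begin{gather}
D^2\Lambda_d+(d-2)D\Lambda_d+\rho^2\Lambda_d=0,\label{e:ode}\\
D\Lambda_d=(d-2)(\Lambda_{d-2}-\Lambda_d),\qquad d\ge3,\label{e:rec}\\
D^l\Lambda_d(\rho)=c_d\,\rho^{\,l-\frac{d-1}2}\Big(\cos\big(\rho-\tfrac{(d-1)\pi}4+\tfrac{l\pi}2\big)+O(\rho^{-1})\Big),\qquad\rho\to\infty,\label{e:asy}
\end{gather}
where $c_d>0$. By \eqref{e:rec}, the space $V_n$ is also spanned by $\Lambda_n,D\Lambda_n,\dots,D^p\Lambda_n$. We identify a function of $\rho$ with the corresponding radial function on $\mathbb R^n$.

\subsection{Averaging theorem}
\begin{theorem}\label{t:av}
Let $m\ge1$ be an integer and $N_i\to\infty$. Let $f_i$ be non-zero smooth real functions on $S$ such that
\begin{equation}\label{e:quasi}
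\|(\Delta_S+N_i^2)^mf_i\|=o(N_i^{2m})\,\|f_i\|.
\end{equation}
Then
\[
\liminf_{i\to\infty}\frac{\max f_i}{\|f_i\|}\ge\frac1{K_n}.
\]
If $m=1$, then $K_n$ can be replaced by $\kappa_n$.
\end{theorem}

\subsection{Two lemmas}
The first lemma describes the possible limits of the averaged functions. It is essentially contained in the work of N.~Varopoulos \cite{Var} on spectral synthesis on spheres.

\begin{lemma}\label{l:rad}
Every bounded radial solution of $(\Delta+1)^m\varphi=0$ in $\mathbb R^n$ belongs to $V_n$, and for $m=1$ it is a multiple of $\Lambda_n$. Conversely, every $\varphi\in V_n$ is bounded and satisfies $(\Delta+1)^{p+1}\varphi=0$.
\end{lemma}

\begin{lemma}\label{l:const}
The supremum defining $K_n$ is attained, and $K_n\le4^n-1$. Moreover, $K_n=\kappa_n$ if $n\le4$, and $K_n>\kappa_n$ if $n\ge5$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:av}]
Normalize so that $\|f_i\|=1$, and pass to a subsequence along which $\max f_i$ tends to its lower limit $b$. We may assume that $b<1$. Then $\min f_i=-1$ for large $i$, and after a rotation $f_i(\eta)=-1$.

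Let $g_i$ be the average of $f_i$ over all orthogonal transformations fixing $\eta$. Then
\[
g_i(\eta)=-1,\qquad -1\le g_i\le\max f_i,\qquad \|(\Delta_S+N_i^2)^mg_i\|=o(N_i^{2m}),
\]
since averaging commutes with $\Delta_S$ and does not increase the norm. Using normal coordinates at $\eta$, define the radial functions
\[
\varphi_i(x)=-g_i(\exp_\eta(x/N_i)),\qquad x\in\mathbb R^n,\ |x|<\pi N_i.
\]
In the variable $x$ the operator $N_i^{-2}\Delta_S$ becomes an operator $L_i$ whose coefficients converge to those of $\Delta$, locally uniformly with all derivatives. We have $|\varphi_i|\le1$, and $(L_i+1)^m\varphi_i\to0$ uniformly.

By the interior $L^q$ estimates for elliptic operators of order $2m$ \cite{ADN}, the sequence $\varphi_i$ is bounded in $W^{2m,q}_{\rm loc}$ for every $1<q<\infty$. Hence a subsequence converges locally uniformly to a bounded radial function $\varphi$ with
\[
(\Delta+1)^m\varphi=0,\qquad\varphi(0)=1,\qquad\varphi\ge-b.
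\]
By Lemma \ref{l:rad}, $\varphi\in V_n$. For every $b'>\max(b,0)$ we have $\varphi/b'\ge-1$, and so $1/b'\le K_n$. Since $K_n$ is finite, it follows that $b\ge1/K_n$. If $m=1$, then $\varphi=\Lambda_n$, and therefore $b\ge1/\kappa_n$.
\end{proof}

\subsection{Proof of Lemma \ref{l:rad}}
A radial solution is real analytic, and its Taylor coefficients at the origin are determined by the numbers $\Delta^k\varphi(0)$, $k\ge0$. The equation expresses all these numbers through the first $m$ of them. So the space of radial solutions has dimension at most $m$.

Now apply $(\lambda\partial_\lambda)^l$ at $\lambda=1$ to the identity
\[
(\Delta+1)^m\Lambda_n(\lambda\rho)=(1-\lambda^2)^m\Lambda_n(\lambda\rho).
\]
We see that $D^l\Lambda_n$ is a solution for $0\le l<m$. By \eqref{e:asy} these $m$ functions are linearly independent, so they form a basis. By \eqref{e:asy} again, a linear combination of them is bounded exactly when it contains only terms with $l\le(n-1)/2$. All the assertions follow. \qed

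\subsection{Proof of Lemma \ref{l:const}}
Let $\varphi\in V_n$ and $\varphi\ge-1$. We estimate a positive average of $1+\varphi$ and then pass from the average to a point value. The second step plays the part of the Harnack inequality in \cite{LMM}.

Take a smooth even function $\chi\ge0$, $\chi\not\equiv0$, with compact support in $\{|\xi|<1/2\}$, and put
\[
k(x)=\Big(\int\chi(\xi)e^{ix\cdot\xi}\,d\xi\Big)^2.
\]
Then $k\ge0$ is a Schwartz function, $k(0)=(\int\chi)^2$, $\int k=(2\pi)^n\int\chi^2$, and $\widehat k$ has compact support in the open unit ball.

Let $\tilde\varphi$ be any translate of $\varphi$ in $\mathbb R^n$. By Lemma \ref{l:rad} its Fourier transform is supported on the unit sphere, so $\int\tilde\varphi k=0$. Thus $g=(1+\tilde\varphi)k$ is non-negative, $\int g=\int k$, and $\widehat g$ is supported in the ball of radius $2$. Since $|\widehat g|\le\int g$, the inversion formula gives
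\[
(1+\tilde\varphi(0))\Big(\int\chi\Big)^2=g(0)\le2^n\omega_n\int\chi^2,
\]
where $\omega_n$ is the volume of the unit ball. Letting $\chi$ tend to the indicator of $\{|\xi|<1/2\}$, we get $1+\varphi\le4^n$ everywhere. Hence $\{\varphi\in V_n:\varphi\ge-1\}$ is a compact subset of the finite-dimensional space $V_n$. This proves the first two claims.

Let $\rho_1>0$ be a point where $\Lambda_n$ attains its minimum. Then $D\Lambda_n$ vanishes at $0$ and at $\rho_1$. If $n\le4$, then $p\le1$, so every $\varphi\in V_n$ has the form $a\Lambda_n+a'D\Lambda_n$. Therefore $\varphi(\rho_1)=-\varphi(0)/\kappa_n$, and $K_n=\kappa_n$.

If $n\ge5$, then $D^2\Lambda_n$ belongs to $V_n$, is bounded, and vanishes at $0$. The minimum points of $\Lambda_n$ form a compact set, because $\Lambda_n\to0$ at infinity. At each of them $D^2\Lambda_n=-\rho^2\Lambda_n>0$ by \eqref{e:ode}. It follows that
\[
\inf(\Lambda_n+tD^2\Lambda_n)>\min\Lambda_n
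\]
for small $t>0$. The value at the origin is still $1$, so $K_n>\kappa_n$. \qed

\section{Main technical theorem}\label{s:tech}
\subsection{Statement}
Let $U$ be as in Theorem \ref{t:1}. Put $s=\log r$ and expand $U$ in spherical harmonics:
\[
u_s(x)=U(e^sx)=\sum_{k\ge0}e^{ks}Y_k(x),\qquad x\in S.
\]
We write $a_k=\|Y_k\|_2$ and
\[
H(s)=\|u_s\|_2=\Big(\sum_{k\ge0}a_k^2e^{2ks}\Big)^{1/2},\qquad N(s)=\frac{H'(s)}{H(s)}.
\]
Here $N$ is the usual frequency function. Since $\log H$ is convex, $N$ is non-decreasing. It is also continuous and non-negative, and $N(s)\to\infty$ because infinitely many $a_k$ are non-zero.

\begin{theorem}\label{t:tech}
Consider the relation
\begin{equation}\label{e:tech}
\|(\Delta_S+N(s)^2)^mu_s\|=o(N(s)^{2m})\,\|u_s\|,\qquad s\to\infty,\ s\notin F.
\end{equation}
\begin{enumerate}
\item[(i)] For $m=4n+8$ it holds with a set $F\subset[0,\infty)$ of finite measure.
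\item[(ii)] For $m=1$ it holds with a set $F\subset[0,\infty)$ such that $|F\cap[s,s+1]|\to0$ as $s\to\infty$. If $U$ satisfies \eqref{e:growth}, this set can be chosen of finite measure.
\end{enumerate}
\end{theorem}

\subsection{Theorems \ref{t:av} and \ref{t:tech} imply Theorems \ref{t:1} and \ref{t:2}}
Take $F$ from part (i) and put $E=\{e^s:s\in F\}$. The logarithmic measure of $E$ equals $|F|$. For any sequence $s_i\to\infty$ outside $F$, both $u_{s_i}$ and $-u_{s_i}$ satisfy \eqref{e:quasi} with $N_i=N(s_i)$. Theorem \ref{t:av} gives
\[
\min(A(r),B(r))\ge\big(K_n^{-1}-o(1)\big)M(r),\qquad r\to\infty,\ r\notin E,
\]
which implies \eqref{e:main}.

With $F$ from part (ii) we obtain the same inequality with $\kappa_n$. In this case
\[
|E\cap[1,R]|=\int_{F\cap[0,\log R]}e^s\,ds=o(R),
\]
and Theorem \ref{t:2} follows.

\subsection{The scale lemma}
Let $h(s)$ be the largest $h\in(0,1]$ such that
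\begin{equation}\label{e:h}
h\,\big(N(s+h)-N(s-h)\big)\le1.
\end{equation}
The left-hand side is continuous and non-decreasing in $h$. On the interval $[s-h(s),s+h(s)]$ the weight $H$ is within a bounded factor of an exponential function. This is our substitute for the regularity conditions of \cite{LMM}. For $j\ge0$ let
\[
T_j=\{s\ge0:\ 2^j\le N(s)<2^{j+1}\}.
\]

\begin{lemma}\label{l:scale}
The function $h$ is Lipschitz with constant $1$. For all $s$ and $k$,
\begin{equation}\label{e:coef}
a_ke^{ks}\le e\,H(s)\,e^{-h(s)|k-N(s)|}.
\end{equation}
For $2^{-j-1}\le\delta\le1$,
\begin{equation}\label{e:weak}
|\{s\in T_j:\ h(s)<\delta\}|\le2^{j+3}\delta^2.
\end{equation}
\end{lemma}

\begin{proof}
If $t=|s'-s|<h(s)$, then the interval of radius $h(s)-t$ about $s'$ lies in the interval of radius $h(s)$ about $s$. So $h(s')\ge h(s)-t$, which proves the first claim.

Write $h=h(s)$ and $N=N(s)$. By \eqref{e:h} and the monotonicity of $N$,
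\[
\log H(s\pm h)\le\log H(s)\pm hN+1.
\]
Together with $a_ke^{k(s\pm h)}\le H(s\pm h)$ this gives \eqref{e:coef}.

Finally, let $\tilde N=\min(N,2^{j+2})$. If $s\in T_j$ and $h(s)<\delta$, then
\[
\tilde N(s+\delta)-\tilde N(s-\delta)\ge\min(\delta^{-1},2^{j+1})=\delta^{-1}.
\]
The function $\tilde N$ is non-decreasing with values in $[0,2^{j+2}]$. Hence the left-hand side is non-negative for all real $s$, and its integral over the line is at most $2\delta\cdot2^{j+2}$. Chebyshev's inequality gives \eqref{e:weak}.
\end{proof}

\subsection{Proof of Theorem \ref{t:tech}, part (i)}
Let $\Sigma$ be the closed set of all $s\ge0$ with
\begin{equation}\label{e:normal}
N(s)\ge1,\qquad h(s)\ge N(s)^{-3/4},
\end{equation}
and let $F_0=[0,\infty)\setminus\Sigma$. By \eqref{e:weak} with $\delta=2^{-3j/4}$ we have $|F_0\cap T_j|\le8\cdot2^{-j/2}$. So $F_0$ has finite measure.

Fix $s\in\Sigma$, and write $N,h,H$ for the values at $s$. Put $t_k=h|k-N|$. Since $1\le1/h\le N$,
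\[
k+1\lesssim N(1+t_k),\qquad |k(k+n-1)-N^2|\lesssim\frac Nh(1+t_k)^2.
\]
Now \eqref{e:sh} and \eqref{e:coef} yield
\[
\|(\Delta_S+N^2)^mu_s\|\lesssim HN^n\Big(\frac Nh\Big)^m\sum_{k\ge0}(1+t_k)^{n+2m}e^{-t_k}\lesssim HN^{n+1}\Big(\frac Nh\Big)^m.
\]
By \eqref{e:normal} and $H\le\|u_s\|$, the right-hand side is at most $N^{2m+n+1-m/4}\|u_s\|$. For $m=4n+8$ this equals $N^{2m-1}\|u_s\|$. Part (i) follows with $F=F_0$. \qed

\subsection{A lemma on polynomials}
The passage from $L^2$ to the uniform norm has cost us a power of $N$, which we compensated by taking $m$ large. To reach $m=1$ we use the following fact.

\begin{lemma}\label{l:poly}
Let $P$ be a polynomial of degree at most $q$ with coefficients in a real normed space. For every $\lambda>0$,
\[
|\{\tau\in\mathbb R:\ \|P'(\tau)\|>\lambda\|P(\tau)\|\}|\le\frac{2q^2(q+1)^2}{\lambda}.
\]
\end{lemma}

\begin{proof}
The coefficients span a space of dimension at most $q+1$. By Auerbach's lemma this space has a basis $(e_i)$ such that
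\[
\max|c_i|\le\Big\|\sum c_ie_i\Big\|\le\sum|c_i|.
\]
Write $P=\sum P_ie_i$. If $\|P'(\tau)\|>\lambda\|P(\tau)\|$, then $|P_i'(\tau)|>\lambda|P_i(\tau)|/(q+1)$ for some $i$. This $P_i$ is not constant, and $P_i'/P_i=\sum(\tau-\zeta)^{-1}$, where $\zeta$ runs over its complex zeros. So $\tau$ lies within distance $q(q+1)/\lambda$ of one of them. There are at most $q(q+1)$ such zeros in all.
\end{proof}

\subsection{Proof of Theorem \ref{t:tech}, part (ii)}
Fix $\gamma\in(0,1/10]$. We first work on one short interval and then add up the exceptional sets.

\emph{One interval.} Let $s\in\Sigma$ be large, and write $N,h,H$ for the values at $s$. Put
\[
\ell=hN^{-\gamma}\le h/4,\qquad I=[s,s+\ell].
\]
For complex $\tau$ with $|\tau|\le h/2$ define
\[
G(\tau)=\sum_{k\ge0}e^{(k-N)\tau}e^{ks}Y_k.
\]
By \eqref{e:sh} and \eqref{e:coef}, this is a holomorphic function with values in $C(S)$, and $\|G(\tau)\|\lesssim HN^{n+1}$. For real $\tau$ we have $G(\tau)=e^{-N\tau}u_{s+\tau}$. The convexity of $\log H$ then gives
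\begin{equation}\label{e:low}
\|G(\tau)\|\ge e^{-N\tau}H(s+\tau)\ge H.
\end{equation}

Let $q$ be the least integer with $\gamma(q-1)\ge n+4$, and let $P$ be the Taylor polynomial of $G$ of degree $q$ at the origin. For $0\le\tau\le\ell$ and $i=0,1,2$, the Cauchy estimates give
\[
\|G^{(i)}(\tau)-P^{(i)}(\tau)\|\lesssim HN^{n+1}h^{-i}N^{-\gamma(q+1-i)}\le H/N.
\]
So these differences are at most $H$ when $s$ is large.

Apply Lemma \ref{l:poly} to $P$ and to $P'$ with $\lambda=N^{1-\gamma}$. In view of \eqref{e:low}, we get
\[
\|G'(\tau)\|\le3\lambda\|G(\tau)\|,\qquad\|G''(\tau)\|\le3\lambda^2\|G(\tau)\|
\]
for all $s+\tau\in I\setminus F_I$, where $F_I\subset I$ and $|F_I|\lesssim N^{\gamma-1}$.

Laplace's equation reads $\partial_s^2u_s+(n-1)\partial_su_s+\Delta_Su_s=0$. In terms of $G$ it becomes
\[
(\Delta_S+N^2)G=-G''-(2N+n-1)G'-(n-1)NG.
\]
Also $0\le N(s')-N\le1/h\le N^{3/4}$ for $s'\in I$, by \eqref{e:h} and \eqref{e:normal}. We conclude that
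\begin{equation}\label{e:helm}
\|(\Delta_S+N(s')^2)u_{s'}\|\lesssim N(s')^{2-\gamma}\|u_{s'}\|,\qquad s'\in I\setminus F_I.
\end{equation}

On $I$ we have $h/2\le h(s')\le2h$ and $N\le N(s')\le2N$. In particular $1/h(s')\le2N(s')^{3/4}$ there. Since $N^{\gamma-1}=\ell N^{2\gamma-1}/h$, the bound for $F_I$ can be written as
\begin{equation}\label{e:W}
|F_I|\lesssim\int_IW(t)\,dt,\qquad W(t)=N(t)^{2\gamma-1}\min\Big(\frac1{h(t)},\,2N(t)^{3/4}\Big).
\end{equation}

\emph{The exceptional set.} Start with a large $s_1\in\Sigma$ and the corresponding interval $I_1$. Given $I_i$, let $s_{i+1}$ be the first point of $\Sigma$ that is not to the left of the right endpoint of $I_i$, and let $I_{i+1}$ be its interval. The lengths are bounded below on bounded sets. So these intervals cover $\Sigma\cap[s_1,\infty)$, and their interiors are disjoint. Put
\[
F=[0,s_1]\cup F_0\cup\bigcup_iF_{I_i}.
\]
By \eqref{e:helm}, relation \eqref{e:tech} holds with $m=1$.

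Since $\gamma\le1/10$, we have $W\le2N^{-1/20}\to0$. The intervals $I_i$ have length at most $1$, and $F_0$ has finite measure. Therefore \eqref{e:W} implies that $|F\cap[s,s+1]|\to0$.

Assume now \eqref{e:growth}. The Poisson formula gives $M(e^{s-1})\lesssim H(s)$, and $\log H(s)\le\log H(0)+sN(s)$ for $s>0$. Hence $N(s)\ge s^{1+\varepsilon}/2$ for large $s$, and
\[
|T_j|=O(2^{j/(1+\varepsilon)}).
\]
For $j\ge3$ we have $2N^{3/4}\le2^{j+1}$ on $T_j$. Using \eqref{e:weak} with $\delta=1/y$, we obtain
\begin{align*}
\int_{T_j}W(t)\,dt&\le2^{j(2\gamma-1)}\Big(|T_j|+\int_1^{2^{j+1}}\min\big(|T_j|,\,2^{j+3}y^{-2}\big)\,dy\Big)\\
&\le2^{j(2\gamma-1)}\Big(|T_j|+2\big(2^{j+3}|T_j|\big)^{1/2}\Big)=O\big(2^{j(2\gamma-\varepsilon')}\big),
\end{align*}
where $\varepsilon'=\varepsilon/(2+2\varepsilon)$. Choose $\gamma=\min(1/10,\varepsilon'/4)$. Then $W$ is integrable at infinity, and $F$ has finite measure by \eqref{e:W}. \qed

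\section{Examples and concluding remarks}\label{s:ex}
\subsection{The constant $\kappa_n$}
To prove part (i) of Theorem \ref{t:3}, write $z=(x,t)\in\mathbb R^n\times\mathbb R$ and take the harmonic function
\[
U(z)=-e^t\Lambda_n(|x|).
\]
Then $A(r)=M(r)=e^r$. If $\rho_1$ is a minimum point of $\Lambda_n$ and $r>\rho_1$, then
\[
\kappa_n^{-1}\exp\sqrt{r^2-\rho_1^2}\le B(r)\le\kappa_n^{-1}e^r.
\]
So $A(r)/B(r)\to\kappa_n$.

\subsection{The constant $K_n$}
We now prove part (ii) of Theorem \ref{t:3}. By Lemma \ref{l:const} there is a function
\[
\varphi=\sum_{l=0}^pb_l\Lambda_{n-2l},\qquad\varphi(0)=K_n,\qquad\varphi\ge-1.
\]
We transplant it to the sphere using only a bounded number of neighbouring degrees.

Let $Z_{k,d}$ be the orthogonal polynomial of degree $k$ for the weight $(1-t^2)^{d/2-1}$ on $[-1,1]$, normalized by $Z_{k,d}(1)=1$. Then $|Z_{k,d}|\le1$ on $[-1,1]$, and $Z_{k,n}(x\cdot\eta)$ is a spherical harmonic of degree $k$ on $S$. We need two classical facts \cite[Theorems 8.1.1 and 7.32.2]{Sz}: as $k\to\infty$,
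\[
Z_{k,d}(\cos(\rho/k))\to\Lambda_d(\rho)
\]
locally uniformly, and
\[
|Z_{k,d}(\cos\theta)|\le C_d(k\theta)^{-(d-1)/2},\qquad0<\theta\le\pi/2.
\]
For $d\ge2$ they imply, together with \eqref{e:asy}, that
\begin{equation}\label{e:MH}
\max_{0\le\theta\le\pi/2}|Z_{k,d}(\cos\theta)-\Lambda_d(k\theta)|\to0.
\end{equation}
For $d=1$ the difference in \eqref{e:MH} is zero.

For even $k>2p$ put
\[
f_k(x)=\sum_{l=0}^pb_lZ_{k,n-2l}(x\cdot\eta),\qquad x\in S.
\]
This function is even, so \eqref{e:MH} shows that
\[
f_k(\eta)=K_n,\qquad\min f_k\ge-1-o(1),\qquad\|f_k\|\lesssim1.
\]
The weights for $d=n$ and $d=n-2l$ differ by the factor $(1-t^2)^l$. Hence $Z_{k,n-2l}$ is orthogonal, for the first weight, to all polynomials of degree less than $k-2l$. Thus $f_k$ contains only spherical harmonics of degrees between $k-2p$ and $k$.

Let $P_k$ be the harmonic polynomial equal to $f_k$ on $S$. By \eqref{e:sh},
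\begin{equation}\label{e:Pk}
|P_k(z)|\lesssim k^n\max\big(|z|^{k-2p},|z|^k\big).
\end{equation}
Bernstein's inequality on great circles gives
\[
|f_k(x)-f_k(\xi)|\lesssim\min(1,k|x-\xi|)\le(k|x-\xi|)^{1/2}.
\]
By the Poisson formula, for $x\in S$ and $0<y\le1/2$,
\begin{equation}\label{e:near}
|P_k((1-y)x)-f_k(x)|\lesssim\int_0^\infty\frac{y\,(kt)^{1/2}}{(y+t)^{n+1}}\,t^{n-1}\,dt\lesssim(ky)^{1/2}.
\end{equation}

Now set
\[
k_j=2(p+1)j,\qquad R_j=(j!)^{n+2},\qquad m_1=1,\qquad m_j=m_{j-1}(R_j/R_{j-1})^{k_{j-1}+1},
\]
and define
\[
U(z)=-\sum_{j\ge1}m_jP_{k_j}(z/R_j).
\]
Note that $k_j-2p=k_{j-1}+2$. Let $|z|\le R_j$. If $i<j$, then $m_j\ge m_i(R_j/R_i)^{k_i+1}$, and \eqref{e:Pk} gives
\[
m_i|P_{k_i}(z/R_i)|\lesssim i^nm_i(R_j/R_i)^{k_i}\le i^nm_jR_i/R_j\le m_jj^{-2}.
\]
If $i>j$, then $m_i\le m_j(R_i/R_j)^{k_{i-1}+1}$, and
\[
m_i|P_{k_i}(z/R_i)|\lesssim i^nm_i(R_j/R_i)^{k_{i-1}+2}\le i^nm_jR_j/R_i\le m_ji^{-2}.
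\]
So the series defines a harmonic function in $\mathbb R^{n+1}$, and
\begin{equation}\label{e:dom}
|U(z)+m_jP_{k_j}(z/R_j)|\lesssim m_j/j,\qquad|z|\le R_j.
\end{equation}

Fix a small $\delta>0$. For $(1-\delta/k_j)R_j\le r\le R_j$, estimates \eqref{e:near} and \eqref{e:dom} yield
\[
A(r)\ge m_j\big(K_n-C\sqrt\delta-o(1)\big),\qquad 0<B(r)\le m_j\big(1+C\sqrt\delta+o(1)\big)
\]
as $j\to\infty$. Given $K<K_n$, we can therefore choose $\delta$ so that $A(r)>KB(r)$ on all these intervals with large $j$. The intervals are disjoint, and their logarithmic lengths are at least $\delta/k_j$. Since $\sum1/k_j=\infty$, their union has infinite logarithmic measure.

Finally, $\log M(R_j)=\log m_j+O(1)$ is comparable to $j^2\log j$, while $\log R_j$ is comparable to $j\log j$. As $M$ is increasing, $\log M(r)$ is comparable to $(\log r)^2/\log\log r$. In particular $U$ is not a polynomial.

\subsection{The size of the exceptional set}
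Part (iii) of Theorem \ref{t:3} is a planar phenomenon. By the maximum principle, a harmonic function of $\zeta=z_1+iz_2$ has the same $A$ and $B$ in $\mathbb R^{n+1}$ as in the plane.

Let $l_1=1$, $L_j=(2j+2)l_j$, $l_{j+1}=L_j+2$, and
\[
Q_j(\zeta)=-\operatorname{Re}\sum_{k=l_j}^{L_j}\Big(1-\frac k{L_j}\Big)\zeta^k.
\]
The positivity of the Fej\'er kernel gives $Q_j\le l_j$ in the closed unit disc. Also $Q_j(1)<-(L_j/2-l_j)=-jl_j$. So $Q_j\le-jl_j$ on some interval $[1-\delta_j,1]$ with $0<\delta_j\le1/2$. Put
\[
U(\zeta)=\sum_{j\ge1}R_j^{\,l_j-1}Q_j(\zeta/R_j),
\]
where the new radii $R_j>2R_{j-1}$, $R_0=1$, are chosen inductively.

The terms preceding the $j$-th have degree at most $l_j-2$, and the $j$-th term is $O(1/R_j)$ on any fixed disc. Hence the radii can be taken so large that, for $|\zeta|\le R_j$, the sum of all terms but the $j$-th has modulus at most $R_j^{\,l_j-1}$. We may also require that $\psi\ge1/\delta_j$ on $E_j=[(1-\delta_j)R_j,R_j]$. Then
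\[
\int_{E_j}\psi(r)\,\frac{dr}r\ge1,\qquad A(r)\ge\frac{jl_j-1}{l_j+1}\,B(r)\quad\text{for } r\in E_j\text{ and large } j.
\]
The set $E=\bigcup E_j$ has the required properties, and Theorem \ref{t:3} is proved.

\subsection{A question on the constants}
For $n\ge5$ the constant $K_n$ is given by an explicit extremal problem in a space of dimension $p+1$, but we have not found a closed formula for it. It would be interesting to determine its rate of growth as $n\to\infty$.

\end{document}
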